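\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}

\newcommand{\A}{\mathscr{A}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}

\title{Aspherical abelian arrangements and forced fibrations}
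\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fiber-type toric and elliptic arrangements are $K(\pi,1)$. We prove a generic converse. Once the directions of the characters are fixed, asphericity is equivalent to being fiber-type for all multiplicities outside a finite union of hyperplanes. This characterizes supersolvable configurations of integer vectors in terms of asphericity. Without any genericity, we show that an aspherical arrangement must fiber when its multiplicities have a large gap, and when it is glued from two pieces over a curve. For hyperplane arrangements the same method gives an analogue of Dirac's theorem on chordal graphs: the intersection lattice of every $K(\pi,1)$ arrangement is assembled from round flats along a tree.
\end{abstract}

\maketitle

\section{Introduction}

The oldest way to prove that an arrangement complement is a $K(\pi,1)$ is to exhibit it as a tower of bundles of punctured curves. Arrangements with such a tower are called fiber-type \cite{FR85}. For hyperplanes, Terao \cite{Terao} identified them with the arrangements whose lattice is supersolvable in the sense of Stanley \cite{Stanley}. Bibby and Delucchi \cite{BD} extended this theorem to abelian arrangements, and so obtained a combinatorial class of $K(\pi,1)$ toric and elliptic arrangements.

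We ask how much of the $K(\pi,1)$ property is accounted for by fibrations. Certainly not all of it is. The linear and toric arrangements of the root system $D_4$ are aspherical, by theorems of Deligne \cite{Deligne} and of Paolini and Salvetti \cite{PS}, and they are not fiber-type. Our main result is that, in the toric and elliptic settings, every such example depends on a numerical coincidence.

Fix pairwise non-proportional vectors $\chi_1,\dots,\chi_N\in\Z^n$ that span $\R^n$. For $m\in\Z_{>0}^N$, let $\A(m)$ be the toric or elliptic arrangement defined by the characters $m_1\chi_1,\dots,m_N\chi_N$. Every essential and irredundant toric or elliptic arrangement in the sense of \cite{BD} has this form.

\begin{introthm}[Generic Converse, Theorem \ref{thm:generic}]\label{intro:A}
There is a constant $D$, depending only on the $\chi_i$, with the following property. Suppose that $am_i\neq bm_j$ for all $i\neq j$ and all integers $1\leq a,b\leq D$. Then $\A(m)$ is $K(\pi,1)$ if and only if it is fiber-type.
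\end{introthm}

For these multiplicities, asphericity is therefore determined by the poset of layers, and it does not depend on whether the arrangement is toric or elliptic. The exceptional set cannot in general be replaced by one of higher codimension (Example \ref{ex:sharp}). Letting $m$ vary, we obtain a homotopical description of Stanley's condition.

\begin{introcor}[Corollary \ref{cor:dense}]
The matroid of $\chi_1,\dots,\chi_N$ is supersolvable if and only if the set of all $m$ for which $\A(m)$ is $K(\pi,1)$ is Zariski dense in $\C^N$.
\end{introcor}

Next we give two situations in which asphericity forces a fibration with no genericity assumption. The fibers may now have any dimension. For a subspace $W$ spanned by characters, write $\A_W$ for the arrangement that the characters in $W$ define in the corresponding quotient group.

\begin{introthm}[Gap Theorem, Theorem \ref{thm:gap}]
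There is a constant $K$, depending only on the $\chi_i$, with the following property. Suppose that $W$ is spanned by vectors whose multiplicities are at least $K$ times the multiplicity of every vector outside $W$. If $\A=\A(m)$ is $K(\pi,1)$, then $M(\A)\to M(\A_W)$ is a fiber bundle.
\end{introthm}

\begin{introthm}[Gluing over a Curve, Theorem \ref{thm:curve}]\label{intro:D}
Let $\A$ be an essential affine, toric or elliptic arrangement, with translations allowed. Suppose that its directions lie in two subspaces $W_1,W_2$, each spanned by directions, whose intersection $W_0$ is a line. Then $\A$ is $K(\pi,1)$ if and only if $\A_{W_1}$ and $\A_{W_2}$ are $K(\pi,1)$ and one of the two maps $M(\A_{W_i})\to M(\A_{W_0})$ is a fiber bundle.
\end{introthm}

The sufficiency in Theorem \ref{intro:D} is the pullback construction of Falk and Proudfoot \cite{FP}; the point is that it is also necessary. Over a base of higher dimension it is no longer necessary (Example \ref{ex:surface}). For hyperplane arrangements, however, the lattice still behaves as if one of the two sides were a bundle. Recall that a matroid is \emph{round} if it is not the union of two proper flats.

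\begin{introthm}[Chordality, Theorems \ref{thm:lattice} and \ref{thm:tree}]\label{intro:E}
Let $\A$ be a central $K(\pi,1)$ hyperplane arrangement. Whenever $\A$ is the union of two flats $\A_1$ and $\A_2$, its lattice of flats is the fiber product
\[L(\A)\cong L(\A_1)\times_{L(\A_1\cap\A_2)}L(\A_2).\]
Moreover, $\A$ has a tree decomposition into round flats in which adjacent flats meet in round flats.
\end{introthm}

The round flats of a graph are its cliques. Thus Theorem \ref{intro:E} extends to all complex arrangements the known fact that aspherical graphic arrangements come from chordal graphs.

\medskip

All of the proofs construct a free abelian subgroup of rank $n+1$ in the fundamental group. This obstruction goes back to the simple triangle test of Falk and Randell \cite{FR87}. M\"ucksch \cite{Mucksch} recently showed how to transport it from a restriction of a hyperplane arrangement, and we adapt his idea in Lemma \ref{lem:add}. The commutation of the two sides of a fiber product, which we use in Section \ref{sec:sep}, appears for graphic arrangements in the work of Koberda and Suciu \cite{KS}. What we add is a general source for such subgroups: wherever a projection fails to be a bundle, a whole local fundamental group is generated by loops in a single fiber. For Theorem \ref{intro:A}, the additional commuting loops are located by Diophantine approximation.

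These results do not amount to a full classification of $K(\pi,1)$ arrangements. Theorem \ref{intro:A} says nothing on the exceptional hyperplanes, which contain the root systems, and Theorem \ref{intro:E} says nothing about the round pieces themselves.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Abelian subgroups of arrangement groups}

We fix notation, record a criterion for a projection to be a bundle, and set up the obstruction to asphericity that is used throughout.

\subsection{Arrangements}
Let $\G$ be $\C$, $\C^\times$ or a complex elliptic curve, and let $\Gamma$ be a free abelian group of rank $n$. Put $T=\Hom(\Gamma,\G)$, with universal cover $V=\Hom(\Gamma,\C)$.

If $\G=\C$, a \textbf{hyperplane} of $T$ is any affine hyperplane. Otherwise it is a translate of the identity component of $H_\alpha=\{t\in T\colon t(\alpha)=0\}$, for some nonzero $\alpha\in\Gamma$. Its \textbf{direction} is the line in $V^*$ that annihilates its tangent space. An \textbf{arrangement} $\A$ is a finite set of hyperplanes, and it is \textbf{essential} if their directions span $V^*$. A set of characters $\alpha$ defines the arrangement of all components of the $H_\alpha$.

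We write $M(\A)$ for the complement. A \textbf{layer} is a connected component of an intersection of hyperplanes, and a \textbf{vertex} is a layer of dimension zero. In an essential arrangement every layer contains a vertex. For $z\in T$, let $\rk z$ be the dimension of the span of the directions of the hyperplanes through $z$.

Let $W\subseteq V^*$ be a subspace, assumed rational unless $\G=\C$. Let $p\colon T\to T_W$ be the quotient by the connected subgroup with tangent space $W^\perp$. The hyperplanes with direction in $W$ are called \textbf{vertical}. They are pulled back from an arrangement $\A_W$ in $T_W$, and $p$ restricts to a surjective submersion $M(\A)\to M(\A_W)$ with connected fibers.

\subsection{Fiber bundles}
The following is a standard isotopy argument; compare \cite{Paris,FP} and \cite[Theorem 3.3.1]{BD}.

\begin{lemma}\label{lem:bundle}
Let $B\subseteq M(\A_W)$ be open. If every layer that meets $p^{-1}(B)$ maps onto $T_W$, then $M(\A)\cap p^{-1}(B)\to B$ is a fiber bundle.
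\end{lemma}
\begin{proof}
For each layer $Z$ that maps onto $T_W$, choose a linear splitting of $dp$ with image tangent to $Z$. Near a point of $p^{-1}(B)$, the splitting of the smallest layer through that point is tangent to all nearby hyperplanes. A partition of unity now gives a connection on $p^{-1}(B)\to B$ that is tangent to every hyperplane. Only finitely many splittings were used, so the connection is bounded in a translation-invariant metric. Hence parallel transport exists along all paths, and it preserves $M(\A)$.
\end{proof}

In particular, $M(\A)\to M(\A_W)$ is always a bundle over a nonempty Zariski open set.

\subsection{Tight arrangements}
Let $\HH$ be a locally finite set of affine hyperplanes in a complex affine space, with complement $U(\HH)$. Its rank $\rk\HH$ is the dimension of the span of its directions. Each $H\in\HH$ has a winding number homomorphism $\pi_1(U(\HH))\to\Z$.

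\begin{definition}
A free abelian subgroup of $\pi_1(U(\HH))$ is \textbf{visible} if each of its nontrivial elements has nonzero winding number around some hyperplane. Let $a(\HH)$ be the supremum of the ranks of visible subgroups. We call $\HH$ \textbf{tight} if $a(\HH)=\rk\HH$.
\end{definition}

For a nonempty intersection $X$ of hyperplanes of $\HH$, let $\HH_X$ be the set of hyperplanes that contain $X$, and let $\HH^X$ be the arrangement induced on $X$. The next lemma is a variant of \cite[Lemma 3.1 and Theorem 4.1]{Mucksch}.

\begin{lemma}\label{lem:add}
We have $a(\HH)\geq a(\HH_X)+a(\HH^X)$ and $a(\HH)\geq\rk\HH$. Consequently, if $\HH$ is tight, then so are $\HH_X$ and $\HH^X$.
\end{lemma}
\begin{proof}
Place the origin in $X$, and take finitely generated visible subgroups for $\HH^X$ and $\HH_X$. Their generators, together with homotopies showing that these commute, lie in compact connected sets $C\subseteq U(\HH^X)$ and $C'\subseteq U(\HH_X)$. For small $\epsilon>0$, the map $(x,u)\mapsto x+\epsilon u$ sends $C\times C'$ into $U(\HH)$. The winding numbers around hyperplanes that do not contain $X$ see only the first factor, and the remaining ones see only the second. So the product of the two subgroups maps isomorphically to a visible subgroup.

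Taking $X$ to be a hyperplane gives $a(\HH)\geq\rk\HH$ by induction. The last claim follows because $\rk\HH=\rk\HH_X+\rk\HH^X$.
\end{proof}

\begin{lemma}\label{lem:tight}
If $\A$ is essential and $K(\pi,1)$, then $\pi_1(M(\A))$ contains no copy of $\Z^{n+1}$. In particular, the lift of $\A$ to $V$ is tight.
\end{lemma}
\begin{proof}
The complement $M(\A)$ is a smooth affine variety; in the elliptic case this is because the union of an essential arrangement is an ample divisor. It therefore has the homotopy type of an $n$-dimensional complex, and its fundamental group has cohomological dimension at most $n$. The complement of the lift is a covering space of $M(\A)$.
\end{proof}

\subsection{Local groups}
The following consequence of the Zariski--van Kampen method lets us move a local group into one fiber of a projection.

\begin{lemma}\label{lem:local}
Let $z\in V$, and let $u$ be a nonzero vector transverse to every hyperplane of $\HH$ through $z$. Then $z$ has arbitrarily small neighborhoods $P$ such that:
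\begin{enumerate}
\item the group $\pi_1(P\cap U(\HH))$ contains a free abelian group of rank $\rk z$ that is detected by the winding numbers around the hyperplanes through $z$;
\item the group $\pi_1(P\cap U(\HH))$ is generated by loops in any one generic line that is parallel to $u$ and meets $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $P=\Omega\times Q$, where $Q$ is a disc in the direction $u$ and $\Omega$ is a much smaller transverse ball. Then only hyperplanes through $z$ meet $P$, and they are graphs over $\Omega$ that stay away from the boundary of $Q$. The space $P\cap U(\HH)$ is homotopy equivalent to the complement of these hyperplanes, so (1) follows from Lemma \ref{lem:add}.

Let $\Omega^\circ\subseteq\Omega$ be the locus where the graphs are disjoint. Every loop can be pushed into the part of $P\cap U(\HH)$ over $\Omega^\circ$. This part is a bundle of punctured discs with a constant section near the boundary of $Q$, so its group is generated by the fiber and the section. The section extends over the ball $\Omega$ and is thus null-homotopic. This proves (2).
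\end{proof}

\section{Fibrations forced by multiplicities}

In this section $\chi_1,\dots,\chi_N\in\Gamma$ are pairwise non-proportional and span $V^*$, and $\G$ is $\C^\times$ or an elliptic curve. The arrangement $\A(m)$ is defined by the characters $\alpha_i=m_i\chi_i$, and we call $m_i$ the \textbf{multiplicity} of $\chi_i$.

The \emph{height} of a reduced fraction $a/b$ is $\max(|a|,|b|)$. Consider all nonzero coefficients that occur when some $\chi_i$ is expanded in a linearly independent subset of the $\chi_j$. Fix $\Delta\geq1$ bounding the heights of these coefficients and of their pairwise ratios. The same $\Delta$ works for every sublist, and all constants below depend only on $N$ and $\Delta$.

\subsection{Reduction to periodic arrangements}
The lift of the toric arrangement $\A(m)$ is the set $\HH(m)$ of hyperplanes $\alpha_i=k$, for $k\in\Z$.

\begin{lemma}\label{lem:reduce}
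If the elliptic arrangement $\A(m)$ is $K(\pi,1)$, then so is the toric one. If the toric arrangement $\A(m)$ is $K(\pi,1)$, then so is $\A(m)_W$ for every rational subspace $W$.
\end{lemma}
\begin{proof}
Write points of $V$ as $\xi+\sqrt{-1}\,\zeta$ with $\xi,\zeta$ real, and put $U=U(\HH(m))$. As a Lie group, the elliptic curve is $\C/(\Z+\sqrt{-1}\,\Z)$. The elliptic complement is therefore covered by the set $U'\subseteq U$ of points for which no $i$ has both $\alpha_i(\xi)\in\Z$ and $\alpha_i(\zeta)\in\Z$. Scaling $\zeta$ by a small positive factor moves any compact subset of $U$ into $U'$, through $U$. So $\pi_j(U')\to\pi_j(U)$ is onto for all $j$, which proves the first claim.

For the second, let $U_W\supseteq U$ be the complement of the vertical hyperplanes of $\HH(m)$. Choose a real vector $v\in W^\perp$ on which no $\alpha_i\notin W$ vanishes. Translation by a large real multiple of $\sqrt{-1}\,v$ moves any compact subset of $U_W$ into $U$, through $U_W$. So $\pi_j(U)\to\pi_j(U_W)$ is onto. Finally, $U_W$ is the product of a vector space with a covering space of $M(\A(m)_W)$.
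\end{proof}

\begin{lemma}\label{lem:integral}
Suppose that every layer of $\HH(m)$ either maps onto $V/W^\perp$ or lies in a vertical hyperplane.
\begin{enumerate}
\item If some linearly independent characters of $\A(m)$ span a space that meets $W$ in a line, then some character of $\A(m)$ in $W$ is an integer combination of them.
\item The map $M(\A(m))\to M(\A(m)_W)$ is a fiber bundle, in the toric and in the elliptic case.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\beta_1,\dots,\beta_c$ be characters as in (1). For $k\in\Z^c$, the layer $\{\beta_j=k_j\text{ for all }j\}$ does not map onto $V/W^\perp$. It thus lies in a hyperplane of a vertical character $\delta$ in the span of the $\beta_j$. Only one character lies on the given line, so $\delta$ does not depend on $k$. As $\delta$ takes an integer value for every $k$, it is an integer combination of the $\beta_j$.

Now take a toric or elliptic layer that does not map onto $T_W$. The characters vanishing on it span a space that meets $W$ nontrivially, and a minimal set of them with this property is as in (1). Hence a vertical character vanishes on the layer, and (2) follows from Lemma \ref{lem:bundle}.
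\end{proof}

\subsection{A test along a line}
Since we will pass to restrictions, we need a slightly larger class than the $\HH(m)$. A \textbf{periodic arrangement} in $\C^n$, where $n\leq N$, is an essential union of at most $N$ \textbf{families} $\{\alpha=b+k\colon k\in\Z\}$. Here $\alpha$ is a nonzero real linear form and $b\in\R$.

Choose real linear coordinates $(x,y)\in\C^{n-1}\times\C$, and let $|x|$ denote the maximum norm. A hyperplane is vertical if its equation does not involve $y$. Every other hyperplane is a graph $y=g(x)$, which we call a \textbf{sheet}. Consecutive sheets of one family differ by a constant, the \textbf{spacing} of the family. We say that the coordinates are \textbf{$s$-adapted} if all spacings are at least $s$ and all partial derivatives of sheets have absolute value at most $\Delta$. Put
\[L=N\Delta,\qquad \varepsilon=\frac{s}{4\cdot5^{N+1}}.\]
Every sheet is then $L$-Lipschitz.

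\begin{lemma}\label{lem:test}
Let $\HH$ be a tight periodic arrangement in $s$-adapted coordinates. Let $v\in\C^{n-1}$ be a vertex of the vertical arrangement, and let $t\in\C$. Assume that the sheets $g$ with $|g(v)-t|<s/2$ have pairwise distinct values at $v$. If two distinct sheets meet at a point $(x,y)$ with $|x-v|<\varepsilon/L$ and $|y-t|<\varepsilon$, then their intersection lies in a vertical hyperplane of $\HH$.
\end{lemma}
\begin{proof}
At most one sheet of each family has $|g(v)-t|<s/2$. Consider the $N+1$ disjoint intervals $[r,5r)$ with $r=2\varepsilon\cdot5^j$ and $0\leq j\leq N$. They lie in $[0,s/2)$, so one of them contains none of the numbers $|g(v)-t|$. For this $r$, set
\[\Omega=\{x\colon|x-v|<r/L\},\qquad Q=\{y\colon|y-t|<3r\}.\]
Over $\Omega$, each sheet either stays within distance $2r$ of $t$ or misses $Q$. Let $\Omega^\circ\subseteq\Omega$ be the set of points that lie on no vertical hyperplane and over which the sheets of the first kind are disjoint. This set is connected, and over it $U(\HH)\cap(\Omega\times Q)$ is a bundle of punctured discs $F_x$.

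The two given sheets meet in $\Omega\times Q$. Suppose that their intersection lies in no vertical hyperplane. Then it contains a point $z\in\Omega\times Q$ that lies on no vertical hyperplane, and $\rk z\geq2$. By Lemma \ref{lem:local}, there is a visible subgroup $\Lambda\cong\Z^2$ represented by loops in one fiber $F_x$, with $x\in\Omega^\circ$. Moving along a path in $\Omega^\circ$, we may take $x$ as close to $v$ as we wish.

Over a small ball $\Omega'$ around $v$, the sheets of the first kind are disjoint by hypothesis. Hence
\[U(\HH)\cap(\Omega'\times Q)\cong(\Omega'\setminus\text{vertical hyperplanes})\times F_x.\]
Since $v$ is a vertex, the first factor carries a subgroup $\Lambda'\cong\Z^{n-1}$ that is detected by vertical hyperplanes. It commutes with $\Lambda$, and all vertical winding numbers vanish on $\Lambda$. Thus $\Lambda'\times\Lambda$ is visible of rank $n+1$, contrary to tightness.
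\end{proof}

There are two ways to meet the hypothesis of the test: by moving $v$ and by moving $t$. We begin with the first.

\begin{proposition}\label{prop:grid}
Let $\HH$ be a tight periodic arrangement in $s$-adapted coordinates that contains, for each $i<n$, a family $x_i\in b_i+d_i\Z$ with $d_i>0$. Assume that $d_i\leq\varepsilon/(2N^2L)$ whenever some sheet depends on $x_i$. Then any nonempty intersection of two distinct sheets lies in a vertical hyperplane of $\HH$.
\end{proposition}
\begin{proof}
Let $I$ be the set of all $i$ such that some sheet depends on $x_i$. Choose a real point $(x^0,t)$ of the intersection with $x^0_i=b_i$ for $i\notin I$. At most $2N$ sheets satisfy $|g(x^0)-t|<s$. The product of their pairwise differences is a nonzero polynomial of degree less than $2N^2$ in the variables $x_i$, $i\in I$.

For each $i\in I$, at least $2N^2$ points of $b_i+d_i\Z$ lie at distance less than $\varepsilon/L$ from $x^0_i$. The polynomial cannot vanish on the whole resulting grid. So it is nonzero at some vertex $v$ of the vertical arrangement with $|v-x^0|<\varepsilon/L$. Any sheet with $|g(v)-t|<s/2$ has $|g(x^0)-t|<s$, and therefore Lemma \ref{lem:test} applies.
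\end{proof}

\subsection{The gap theorem}
Put $K=8\cdot5^{N+1}N^3\Delta^2$. Suppose that the coordinates $(x,y)$ are chosen among the $\chi_i$, and that every vector involving $y$ has multiplicity at most $\mu$. Then the coordinates are $s$-adapted for $\HH(m)$ with $s=1/(\mu\Delta)$. In this case the inequality in Proposition \ref{prop:grid} says precisely that $x_i$ has multiplicity at least $K\mu$.

\begin{theorem}[Gap Theorem]\label{thm:gap}
Suppose that all $\chi_i\notin W$ have multiplicity at most $\mu$, and that $W$ is spanned by vectors $\chi_i$ of multiplicity at least $K\mu$. If the toric or elliptic arrangement $\A(m)$ is $K(\pi,1)$, then $M(\A(m))\to M(\A(m)_W)$ is a fiber bundle.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:reduce}, the toric arrangement is $K(\pi,1)$. We verify the hypothesis of Lemma \ref{lem:integral}. Suppose that some layer $Z$ of $\HH(m)$ lies in no vertical hyperplane and does not map onto $V/W^\perp$. Choose $Z$ of minimal codimension $c$, so that $c\geq2$. Write $Z=H_1\cap\dots\cap H_c$, and number the vectors so that $H_j$ has direction $\chi_j$. Modulo $W$, the vectors $\chi_1,\dots,\chi_c$ are dependent, and by minimality any $c-1$ of them are independent.

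By Lemma \ref{lem:reduce} we may assume that $W$ and $\chi_1,\dots,\chi_c$ span $V^*$. Put $Y=H_3\cap\dots\cap H_c$. The restriction $\HH(m)^Y$ is periodic, and it is tight by Lemmas \ref{lem:tight} and \ref{lem:add}. As coordinates on $Y$ take $y=\chi_1$ and a basis $x$ of $W$ consisting of vectors of multiplicity at least $K\mu$. The coefficients of a vector in these coordinates are among its coefficients in the basis $x,\chi_1,\chi_3,\dots,\chi_c$. Also, every sheet comes from a vector outside $W$. So Proposition \ref{prop:grid} applies with $s=1/(\mu\Delta)$.

It follows that the intersection $Z$ of the sheets $H_1\cap Y$ and $H_2\cap Y$ lies in a hyperplane $Z'$ of $\HH(m)^Y$ whose equation involves only $x$. Now $Z'$ is a layer of $\HH(m)$ of codimension $c-1$ that does not map onto $V/W^\perp$. It lies in no vertical hyperplane of $\HH(m)$, because it contains $Z$. This contradicts the choice of $c$.
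\end{proof}

\subsection{Generic multiplicities}
Call $m$ \textbf{$D$-generic} if $m_i/m_j$ has height greater than $D$ for all $i\neq j$.

List the $\chi_i$ by decreasing multiplicity, and extract a basis $x_1,\dots,x_{n-1},y$ by keeping each vector that is independent of its predecessors. We call it the \emph{greedy basis}. If the expansion of $\chi_j$ involves a basis vector, then the multiplicity of $\chi_j$ is at most that of the basis vector. Let $\mu$ be the multiplicity of $y$.

The next proposition shows that a generic aspherical arrangement has the gaps required by Proposition \ref{prop:grid}. Here we apply the test by moving $t$.

\begin{proposition}\label{prop:dio}
There is a constant $D=D(N,\Delta)$ with the following property. Suppose that $m$ is $D$-generic and $\HH(m)$ is tight. If some $\chi_j$ involves both $x_i$ and $y$, then $x_i$ has multiplicity at least $K\mu$.
\end{proposition}
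\begin{proof}
Suppose that $x_i$ has multiplicity less than $K\mu$. Change coordinates by replacing $x_i$ with $\chi_j$. In the new coordinates, the hyperplanes with direction $x_i$ and those with direction $y$ are sheets.

Let $W'$ be the span of the $x_k$ with $k\neq i$. Every vector outside $W'$ involves $x_i$ or $y$ in the greedy basis, so it has multiplicity less than $K\mu$. Hence the new coordinates are $s$-adapted with $s=1/(K\mu\Delta)$. The point $v=0$ is a vertex of the vertical arrangement. The values at $v$ of the sheets of one family form a group $\sigma\Z\subset\R$, where $\sigma$ is the spacing. All spacings are rational, so the subsets of $\R$ below are periodic and have densities.

Put $\eta=\varepsilon/(4\Delta L)$. Let $\sigma$ and $\sigma'$ be the spacings of the families with directions $y$ and $x_i$. Both lie between $s$ and $K\Delta^2s$. Let $S$ be the set of all $t\in\R$ at distance less than $\eta$ from both $\sigma\Z$ and $\sigma'\Z$. We claim that $S$ has density at least
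\[\kappa=\Bigl(\frac{\eta}{K\Delta^2s}\Bigr)^2,\]
a positive number that depends only on $N$ and $\Delta$. To see this, map $\R$ diagonally to $\R/\sigma\Z\times\R/\sigma'\Z$. By averaging, some translate of an open square of side $\eta$ has a preimage of density at least $\eta^2/(\sigma\sigma')\geq\kappa$. Subtracting one element of this preimage from all of its elements gives a subset of $S$.

Next consider two different families of sheets. The ratio of their spacings has height greater than $D/\Delta$, so their common values at $v$ form a progression with step greater than $sD/\Delta$. The set of all $t$ within distance $s/2$ of a common value of some two families therefore has density at most $N^2\Delta/D$. Take $D>N^2\Delta/\kappa$. Then some $t\in S$ lies outside this set, and the pair $(v,t)$ satisfies the hypothesis of Lemma \ref{lem:test}.

Let $g$ and $g'$ be sheets with directions $y$ and $x_i$ whose values at $0$ are within $\eta$ of $t$. By the choice of $t$, we have $g(0)\neq g'(0)$. The sheet $g$ is constant, while $g'$ has slope at least $1/\Delta$ in absolute value along the coordinate $\chi_j$. So they meet at a point $(x,g(0))$, where $x$ lies on the $\chi_j$-axis and $|x|\leq2\eta\Delta<\varepsilon/L$. By Lemma \ref{lem:test}, their intersection lies in a vertical hyperplane $\alpha_l=k$.

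The vector $\chi_l$ is a combination of $x_i$ and $y$. It thus lies outside $W'$, and $m_l<K\mu$. Evaluating at the meeting point gives
\[|k|\leq K\mu\Delta|x|<\frac{\varepsilon}{sL}<1,\]
so $k=0$. The hyperplane $\{g=g'\}$ of $\C^{n-1}$ is then $\{\alpha_l=0\}$, which contains the origin. This contradicts $g(0)\neq g'(0)$.
\end{proof}

\begin{theorem}[Generic Converse]\label{thm:generic}
Let $D$ be as in Proposition \ref{prop:dio}, and let $m$ be $D$-generic. For the toric or elliptic arrangement $\A(m)$, the following statements are equivalent.
\begin{enumerate}
\item $\A(m)$ is $K(\pi,1)$.
\item There is a complete flag $0=W_0\subset\dots\subset W_n=V^*$ of subspaces spanned by characters such that, for any two distinct characters $\alpha,\beta\in W_j\setminus W_{j-1}$, the group $\Z\alpha+\Z\beta$ contains a character of $\A(m)$ in $W_{j-1}$.
\item $\A(m)$ is fiber-type.
\item The poset of layers of $\A(m)$ is supersolvable.
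\end{enumerate}
\end{theorem}
\begin{proof}
The equivalence of (3) and (4), and the fact that they imply (1), are \cite[Theorem 3.4.3 and Corollary 3.4.4]{BD}.

(2)$\implies$(3). Project to $T_{W_{n-1}}$. By (2), the intersection of the kernels of two non-vertical characters lies in the kernel of a vertical one. So a layer that lies in no vertical hyperplane is $T$ or a single hyperplane, and it maps onto $T_{W_{n-1}}$. By Lemma \ref{lem:bundle}, the projection of complements is a bundle whose fiber is $\G$ minus finitely many points. Now use induction on $n$.

(1)$\implies$(2). By Lemma \ref{lem:reduce} we may assume that the arrangement is toric. The case $n=1$ is trivial. For $n>1$, take the greedy basis and let $W$ be the span of $x_1,\dots,x_{n-1}$. Every vector outside $W$ has multiplicity at most $\mu$, and $\HH(m)$ is tight by Lemma \ref{lem:tight}.

By Proposition \ref{prop:dio}, every $x_i$ on which some sheet depends has multiplicity at least $K\mu$. Proposition \ref{prop:grid} then shows that two sheets can meet only inside a vertical hyperplane. Hence Lemma \ref{lem:integral}(1) applies, and it gives the condition in (2) for $j=n$ with $W_{n-1}=W$. By Lemma \ref{lem:reduce}, the arrangement $\A(m)_W$ is again $K(\pi,1)$, and its multiplicities are $D$-generic. Induction provides the rest of the flag.
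\end{proof}

\begin{corollary}\label{cor:dense}
The matroid of $\chi_1,\dots,\chi_N$ is supersolvable if and only if the vectors $m$ for which $\A(m)$ is $K(\pi,1)$ are Zariski dense in $\C^N$.
\end{corollary}
\begin{proof}
The matroid is supersolvable exactly when there is a complete flag of subspaces $W_j$, spanned by vectors $\chi_i$, such that the span of any two of the vectors in $W_j\setminus W_{j-1}$ contains one of the vectors in $W_{j-1}$; see \cite[Corollary 4.1.5]{BD}. A Zariski dense set contains a $D$-generic point, and Theorem \ref{thm:generic}(2) then gives such a flag.

Conversely, take such a flag, and let $d$ be a common denominator of the coefficients in the three-term relations just described. Choose the multiplicities for $j=n,n-1,\dots,1$ in turn. At each step let them be arbitrary positive multiples of $d$ times the product of all multiplicities from the steps already treated. The resulting vectors $m$ are Zariski dense. They satisfy (2), and the implication from (2) to (1) did not use genericity.
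\end{proof}

\begin{example}\label{ex:sharp}
Take the vectors $(1,0)$, $(0,1)$, $(1,1)$, $(1,-1)$ and $m=(abc,abc,bc,ac)$, where $a,b>1$ are odd and $c\geq1$. These $m$ are Zariski dense in the hyperplane $m_1=m_2$. After rescaling, $U(\HH(m))$ is the complement in $(\C\setminus\Z)^2$ of the lines $x+y\in a\Z$ and $x-y\in b\Z$.

The crossing $(a/2,a/2)$ prevents the two coordinate projections from being bundles, and the crossing $(1,0)$ rules out all other projections. So $\A(m)$ is not fiber-type.

Now give $\C\setminus\Z$ its complete hyperbolic metric. The lines are graphs of isometries, so they are totally geodesic, and any two of them are disjoint or orthogonal. Allcock \cite{Allcock} proved that the complement of a locally finite orthogonal arrangement of totally geodesic submanifolds of real codimension two, in a complete manifold of nonpositive curvature, is aspherical. Thus the toric arrangement $\A(m)$ is $K(\pi,1)$, and the hyperplane $m_1=m_2$ must be excluded in Theorem \ref{thm:generic}.
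\end{example}

\section{Fibrations forced by separations}\label{sec:sep}

We return to arbitrary essential arrangements, with $\G$ equal to $\C$, $\C^\times$ or an elliptic curve.

\subsection{Fiber products}
A \textbf{separation} of $\A$ is a pair of subspaces $W_1,W_2$, each spanned by directions of $\A$, whose union contains all the directions. Put $W_0=W_1\cap W_2$, $T_i=T_{W_i}$ and $M_i=M(\A_{W_i})$, and let $f_i\colon T_i\to T_0$ be the projections. The map
\[M(\A)\longrightarrow M':=M_1\times_{M_0}M_2\]
is a finite covering, and it is a homeomorphism if $\G=\C$.

\begin{proposition}\label{prop:product}
Let $z_1\in T_1$ and $z_2\in T_2$ be any points with $f_i(z_i)\in M_0$. Then $\pi_1(M')$ contains a free abelian group of rank $\rk z_1+\rk z_2$. If $\A$ is a central hyperplane arrangement, then $a(\A)\geq\rk z_1+\rk z_2$, and the inequality is strict when $\A_{W_0}\neq\emptyset$.
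\end{proposition}

We stress that $z_1$ and $z_2$ need not lie over the same point of $M_0$.

\begin{proof}
Let $B\subseteq M_0$ be a nonempty Zariski open set over which both $M_1$ and $M_2$ are bundles. Let $F_1\times F_2$ be a fiber of $M'$ over $B$, and let $G_i$ be the image of $\pi_1(F_i)$ in $\pi_1(M')$. The groups $G_1$ and $G_2$ commute.

No hyperplane through $z_1$ is vertical for $f_1$. If $\rk z_1>0$, we may therefore apply Lemma \ref{lem:local} with $u\in\ker df_1$. Take the neighborhood $P$ so small that $M_2\to M_0$ has a section over $f_1(P)$. This section lifts $P\cap M_1$ to $M'$. The group $\pi_1(P\cap M_1)$ is generated by loops in a fiber over a point of $B$, and the lifts of these loops are constant in $M_2$. Since $B$ and the fibers are connected, a change of base point carries the image of this group into $G_1$.

We obtain a homomorphism $\Z^{\rk z_1}\to G_1$ whose composition with the projection to $\pi_1(M_1)$ is injective, because it is detected by winding numbers in the universal cover of $T_1$. In the same way we obtain $\Z^{\rk z_2}\to G_2$. Since $G_2$ dies in $\pi_1(M_1)$ and $G_1$ dies in $\pi_1(M_2)$, the product of the two homomorphisms is injective.

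For a hyperplane arrangement, the same winding numbers show that the image is visible. If $\A$ is central, then multiplication by unit scalars gives a central element of $\pi_1(M')$ that winds once around every hyperplane. The winding number around a hyperplane of $\A_{W_0}$ vanishes on $G_1G_2$. So if such a hyperplane exists, this central element raises the rank by one.
\end{proof}

\subsection{Gluing over a curve}

\begin{theorem}\label{thm:curve}
Let $W_1,W_2$ be a separation of $\A$ with $\dim W_0=1$. Then $M(\A)$ is aspherical if and only if $M_1$ and $M_2$ are aspherical and one of the maps $M_i\to M_0$ is a fiber bundle.
\end{theorem}
\begin{proof}
The curve $M_0$ is aspherical. If $M_1$ is aspherical and is a bundle over $M_0$, then its fiber $F$ is aspherical. As $M'\to M_2$ is a bundle with the same fiber, the condition is sufficient.

Conversely, let $M(\A)$ be aspherical. By Lemma \ref{lem:tight}, the group $\pi_1(M')$ contains no $\Z^{n+1}$. Since $\dim W_1+\dim W_2=n+1$, Proposition \ref{prop:product} shows that one side, say $\A_{W_1}$, has no vertex over $M_0$. A layer of $\A_{W_1}$ maps either onto $T_0$ or to a point, and it contains a vertex. Hence every layer that meets $f_1^{-1}(M_0)$ maps onto $T_0$, and $M_1\to M_0$ is a bundle by Lemma \ref{lem:bundle}.

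Since $\A_{W_1}$ does have a vertex, $M_0\neq T_0$. So $M_0$ is homotopy equivalent to a graph, and the bundle, whose fiber $F$ is connected, has a section. Therefore $M_2$ is a retract of $M'$ and is aspherical. The homotopy sequences of $M'\to M_2$ and of $M_1\to M_0$ now show in turn that $F$ and $M_1$ are aspherical.
\end{proof}

\begin{example}
Glue two copies of the root system $D_4$ along the root $e_2-e_3$. The resulting linear arrangement is $K(\pi,1)$, since each side is a bundle over $\C^\times$. The toric arrangement of $D_4$, however, has the vertex $(\frac12,\frac12,0,0)$, which does not lie in the kernel of $e_2-e_3$. By Proposition \ref{prop:product} and Lemma \ref{lem:tight}, the glued toric and elliptic arrangements are not $K(\pi,1)$.
\end{example}

\begin{example}\label{ex:surface}
Theorem \ref{thm:curve} does not extend to $\dim W_0=2$. In multiplicative coordinates on $(\C^\times)^4$, let $\A'$ be given by
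\[x_1^2=1,\quad x_2^2=1,\quad x_1=x_2;\qquad z^2=1,\quad z^2=x_1^2,\quad z^2=x_2^2;\qquad w^2=1,\quad w=x_1,\quad w=x_2.\]
Forgetting $w$, $x_1$ and $x_2$ in this order shows that $\A'$ is fiber-type. On every layer, $w$ is either surjective or constant with value $\pm1$. So $w\colon M(\A')\to\C^\times\setminus\{\pm1\}$ is a bundle, and its fiber is aspherical.

Let $\A$ be obtained by replacing $w^2=1$ with $w^4=1$. Its complement is a restriction of this bundle, so it is aspherical. Separate $\A$ into the part without $w$ and the part without $z$. Neither part is a bundle over the $(x_1,x_2)$-base, since the number of punctures drops over $x_1=-x_2$ for the first and over $x_1=\sqrt{-1}$ for the second.
\end{example}

\section{Chordality}

In this section $\A$ is a central hyperplane arrangement, regarded as a simple matroid with closure operator $\cl$; see \cite{Oxley} for matroid terminology. Thus flats are subsets of $\A$, and contracting a flat amounts to restricting to the intersection of its hyperplanes.

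We assume only that $\A$ is tight, a property that passes to flats and contractions by Lemma \ref{lem:add}. By Lemmas \ref{lem:tight} and \ref{lem:add}, it holds for every $K(\pi,1)$ hyperplane arrangement. It also holds for the local arrangement at any point of an essential $K(\pi,1)$ toric or elliptic arrangement.

\subsection{The lattice of a union of two flats}

\begin{theorem}\label{thm:lattice}
Let $\A$ be tight and equal to the union of two flats $\A_1$ and $\A_2$, and put $\A_0=\A_1\cap\A_2$. Let $Z_1\subseteq\A_1$ and $Z_2\subseteq\A_2$ be flats with $Z_1\cap\A_0=Z_2\cap\A_0=Z_0$. Then $Z_1\cup Z_2$ is a flat, and
\[\rk(Z_1\cup Z_2)=\rk Z_1+\rk Z_2-\rk Z_0.\]
In particular, $Z\mapsto(Z\cap\A_1,Z\cap\A_2)$ is an isomorphism from $L(\A)$ to $L(\A_1)\times_{L(\A_0)}L(\A_2)$.
\end{theorem}
\begin{proof}
After contracting $Z_0$, we may assume that $Z_0=\emptyset$. Put $Y=\cl(Z_1\cup Z_2)$ and $Y_i=Y\cap\A_i$. The arrangement $Y$ is tight, and the spans of $Y_1$ and $Y_2$ form a separation of its essentialization.

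Apply Proposition \ref{prop:product} to $Y$, taking for $z_i$ a generic point of the intersection of the hyperplanes in $Z_i$. This point lies on no hyperplane of $Y_0$, and $\rk z_i=\rk Z_i$. We obtain $\rk Y\geq\rk Z_1+\rk Z_2$, with strict inequality if $Y_0\neq\emptyset$. The reverse inequality is trivial. Hence equality holds and $Y_0=\emptyset$.

Since $Y_0=\emptyset$, we may apply the proposition again with $Y_i$ in place of $Z_i$. This gives $\rk Y_1+\rk Y_2\leq\rk Z_1+\rk Z_2$. So $Y_i=Z_i$ and $Y=Z_1\cup Z_2$.
\end{proof}

\begin{remark}
These are Brylawski's formulas for a generalized parallel connection \cite{Brylawski}, but here $\A_0$ is not assumed to be modular on either side. For a $K(\pi,1)$ arrangement, and a set $Z_1\cup Z_2$ that is already known to be a flat, the rank formula also follows from formality in the sense of \cite{FR87}. The additional content is that every compatible pair of flats does glue.
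\end{remark}

\subsection{Round flats}
Dirac \cite{Dirac} proved that minimal separators of chordal graphs are cliques. The analogue for arrangements reads as follows.

\begin{lemma}\label{lem:dirac}
Let $\A$ be tight and not round. Write $\A$ as the union of two proper flats whose intersection $\A_0$ has the least possible rank. Then $\A_0$ is round.
\end{lemma}
\begin{proof}
By the rank formula of Theorem \ref{thm:lattice}, the contraction $\A/\A_0$ is disconnected. Let $E_1$ and $E_2$ be two of its components. The sets $\cl(E_i)\subseteq E_i\cup\A_0$ and $\A\setminus E_i$ are proper flats that cover $\A$, and their intersection lies in $\A_0$. By minimality, $\cl(E_i)=E_i\cup\A_0$.

Suppose that $\A_0$ is the union of two proper flats, which we may take to be of corank one in $\A_0$. By the rank formula, their intersection has corank two in $\A_0$. Contract this intersection and simplify, so that $\A_0$ becomes a flat with exactly two elements $\alpha$ and $\beta$.

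The matroid on $E_i\cup\{\alpha,\beta\}$ is connected, because $E_i$ is connected modulo $\alpha,\beta$ and has both of them in its closure. So it has a circuit $C_i$ through $\alpha$ and $\beta$. The flat $Z_i=\cl(C_i\setminus\{\alpha,\beta\})$ contains neither $\alpha$ nor $\beta$, but its span contains a nonzero vector $\gamma_i$ of the plane spanned by $\alpha$ and $\beta$.

Apply Theorem \ref{thm:lattice} to the flat $E_1\cup\{\alpha,\beta\}$ and the complement of $E_1$. It shows that $Z_1\cup Z_2$ is a flat of rank $\rk Z_1+\rk Z_2$. Then $\gamma_1$ and $\gamma_2$ are independent, so $\alpha$ lies in the span of this flat. This contradicts $\alpha\notin Z_1\cup Z_2$.
\end{proof}

\begin{theorem}\label{thm:tree}
Let $\A$ be tight. Then there is a finite tree, with a round flat $R_t$ at each vertex $t$, such that:
\begin{enumerate}
\item every round flat lies in some $R_t$, and the vertices $t$ for which $R_t$ contains a given hyperplane form a subtree;
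\item $R_t\cap R_u$ is round for every edge $tu$;
\item a set $Z\subseteq\A$ is a flat if and only if every $Z\cap R_t$ is a flat, and in that case
\[\rk Z=\sum_{t}\rk(Z\cap R_t)-\sum_{\text{edges }tu}\rk(Z\cap R_t\cap R_u).\]
\end{enumerate}
\end{theorem}
\begin{proof}
We use induction on the rank. If $\A$ is round, take a single vertex. Otherwise, Lemma \ref{lem:dirac} gives proper flats $\A_1,\A_2$ that cover $\A$ and have round intersection $\A_0$. By induction each $\A_i$ has a tree, and by (1) this tree has a vertex whose flat contains $\A_0$. Join these two vertices by an edge. Their flats meet exactly in $\A_0$, which gives (2) and the subtree property. Every round flat of $\A$ lies in $\A_1$ or in $\A_2$, which gives the rest of (1). Finally, (3) follows from Theorem \ref{thm:lattice} and the induction hypothesis.
\end{proof}

Theorem \ref{thm:curve} and Example \ref{ex:surface} suggest that the condition of Theorem \ref{thm:lattice} may be the right substitute for modularity over a general base.

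\begin{question}
Let $\A$ be the union of two $K(\pi,1)$ flats for which the conclusions of Theorem \ref{thm:lattice} hold. Must $\A$ be $K(\pi,1)$? A positive answer would reduce the $K(\pi,1)$ problem for hyperplane arrangements to the round case.
\end{question}

\begin{thebibliography}{99}

\bibitem{Allcock} D.~Allcock, \emph{Asphericity of moduli spaces via curvature}, J. Differential Geom. \textbf{55} (2000), 441--451.

\bibitem{BD} C.~Bibby and E.~Delucchi, \emph{Supersolvable posets and fiber-type abelian arrangements}, arXiv:2202.11996.

\bibitem{Brylawski} T.~Brylawski, \emph{Modular constructions for combinatorial geometries}, Trans. Amer. Math. Soc. \textbf{203} (1975), 1--44.

\bibitem{Deligne} P.~Deligne, \emph{Les immeubles des groupes de tresses g\'en\'eralis\'es}, Invent. Math. \textbf{17} (1972), 273--302.

\bibitem{Dirac} G.~A.~Dirac, \emph{On rigid circuit graphs}, Abh. Math. Sem. Univ. Hamburg \textbf{25} (1961), 71--76.

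\bibitem{FP} M.~Falk and N.~Proudfoot, \emph{Parallel connections and bundles of arrangements}, Topology Appl. \textbf{118} (2002), 65--83.

\bibitem{FR85} M.~Falk and R.~Randell, \emph{The lower central series of a fiber-type arrangement}, Invent. Math. \textbf{82} (1985), 77--88.

\bibitem{FR87} M.~Falk and R.~Randell, \emph{On the homotopy theory of arrangements}, Complex analytic singularities, Adv. Stud. Pure Math. \textbf{8} (1987), 101--124.

\bibitem{KS} T.~Koberda and A.~I.~Suciu, \emph{Graphic arrangement groups are torsion-free and residually finite}, arXiv:2612.21043.

\bibitem{Mucksch} P.~M\"ucksch, \emph{On restrictions of $K(\pi,1)$-arrangements}, arXiv:2612.15027.

\bibitem{Oxley} J.~Oxley, \emph{Matroid theory}, second edition, Oxford University Press, 2011.

\bibitem{PS} G.~Paolini and M.~Salvetti, \emph{Proof of the $K(\pi,1)$ conjecture for affine Artin groups}, Invent. Math. \textbf{224} (2021), 487--572.

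\bibitem{Paris} L.~Paris, \emph{Intersection subgroups of complex hyperplane arrangements}, Topology Appl. \textbf{105} (2000), 319--343.

\bibitem{Stanley} R.~P.~Stanley, \emph{Supersolvable lattices}, Algebra Universalis \textbf{2} (1972), 197--217.

\bibitem{Terao} H.~Terao, \emph{Modular elements of lattices and topological fibration}, Adv. Math. \textbf{62} (1986), 135--154.

\end{thebibliography}

\end{document}
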